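\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def \C {\mathbb C}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \D {\mathcal D}
\def \P {\mathbb P}
\def \X {\mathcal X}
\def \L {\mathcal L}
\def \O {\mathcal O}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Note on K-semistability of pairs at angle zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a trace pairing and a count of dimensions, we give an elementary proof of Sun's theorem that a Fano manifold with a smooth anti-canonical divisor is strictly K-semistable at angle zero and K-unstable at negative angles.
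\end{abstract}

\maketitle

\section{Introduction}

The existence of a K\"ahler-Einstein metric on a Fano manifold $X$ is governed by K-stability, a notion due to Tian \cite{Ti} and Donaldson \cite{Do1}. To treat metrics with cone angle $2\pi\beta$ along a smooth anti-canonical divisor $D$, Donaldson \cite{Do2} extended this notion to the pair $(X,D)$. The metric that belongs to $\beta=0$ is the complete Ricci flat metric of Tian-Yau \cite{TY} on $X\setminus D$, and Sun found the matching algebraic statement.

\begin{thm}[Sun \cite{Su}]\label{main}
Let $X$ be a Fano manifold, polarized by $-K_X$, and let $D$ be a smooth anti-canonical divisor. At angle $\beta=0$ the pair $(X,D)$ is K-semistable but not K-stable. At every angle $\beta<0$ it is K-unstable.
\end{thm}

The Futaki invariant is an affine function of $\beta$, so one also has

\begin{cor}[\cite{Su}]
K-stability (resp.\ K-semistability) of $X$ implies the same property for $(X,D)$ at every angle $\beta\in(0,1]$.
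\end{cor}

The substance of the theorem is the semistability. Sun derived it from Yau's solution of the Calabi conjecture on $D$ and the expansion of the Bergman kernel. Odaka-Sun \cite[Theorem 4.1]{OS}, extending \cite{Od2}, gave an algebraic proof that also covers singular pairs; it was revisited by Boucksom-Hisamoto-Jonsson \cite[Section 9]{BHJ}. There one first passes to a (partially) normalized model of the test configuration and checks that the Futaki invariant does not increase. One then writes the invariant as an intersection number \cite{Wa,Od1}, by a two-term Riemann-Roch theorem on a singular variety \cite[Appendix A]{BHJ}, and finally bounds the discrepancies of the components of the central fiber.

The proof in this note needs none of these steps. It works with sections over $X\times\C^*$ and applies directly to every test configuration, normal or not. We write down a graded ring $S$ and an ideal $J$ such that the Futaki invariant is minus the second coefficient of $\dim S_k+\dim J_k$. Summing differential forms over the fibers of a map to projective space embeds $J$ in the dual of $S$. In the sum of the Hilbert functions of a module and its dual the second order terms cancel, or leave a negative remainder, and this gives the sign. The tools are Noether normalization, unique factorization of polynomials, and the removal of singularities of $L^2$ holomorphic functions.

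Each ingredient has a history. The description of test configurations by filtrations is taken from \cite{WN,BHJ}, and $S$ is a coordinate ring of the compactification used in \cite{Wa,Od1}. The trace of a form goes back to Abel; see Griffiths \cite{Gr}. Comparing the Hilbert function of a graded domain with that of its dual over a Noether normalization is an idea of Stanley \cite{St}. Our integral estimate is the analytic form of the log canonicity used in \cite{OS}, and $L^2$ integrals of forms on test configurations appear in Berman \cite{Be}. The destabilizing example is the limit $c=1$ of the one in \cite{Su}; see also \cite{RT,CS}. We have not found the trace argument for semistability in the literature.

\section{K-stability for pairs}

Let $X$ be a projective manifold of dimension $n$ with a smooth divisor $D\in|-K_X|$, and let $L$ be an ample line bundle. In Theorem \ref{main}, $L$ is $-K_X$ or a positive power of it.

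\begin{defi}
A \emph{test configuration} consists of a flat projective $\C^*$ equivariant family $\X\to\C$, a relatively ample equivariant line bundle $\L$, and an identification of $(\X_1,\L_1)$ with $(X,L)$. The action identifies the part over $\C^*$ with $X\times\C^*$, and $\D$ denotes the closure of $D\times\C^*$ in $\X$. The configuration is \emph{trivial} if it is the product $(X,L)\times\C$ with the trivial action on $X$.
\end{defi}

As in \cite{Su}, the coordinate $t$ on $\C$ has weight $-1$. Write $d_k,w_k$ for the dimension and total weight of $H^0(\X_0,\L_0^k)$, and $\tilde d_k,\tilde w_k$ for those of $H^0(\D_0,\L_0^k)$. For large $k$ they are polynomials:
\begin{align*}
d_k&=a_0k^n+a_1k^{n-1}+\cdots, & w_k&=b_0k^{n+1}+b_1k^n+\cdots,\\
\tilde d_k&=\tilde a_0k^{n-1}+\cdots, & \tilde w_k&=\tilde b_0k^n+\cdots.
\end{align*}

\begin{defi}
The \emph{Futaki invariant} at angle $\beta\in\R$ is
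$$\Fut(\X,\D,\L,\beta)=\frac{2(a_1b_0-a_0b_1)}{a_0}+(1-\beta)\Big(\tilde b_0-\frac{\tilde a_0}{a_0}b_0\Big).$$
The pair is \emph{K-semistable} (resp.\ \emph{K-stable}) at angle $\beta$ if this number is nonnegative (resp.\ positive) for all nontrivial test configurations. It is \emph{K-unstable} if it is not K-semistable. Taking $\beta=1$ gives the corresponding notions for $X$ alone.
\end{defi}

By flatness $d_k$ and $\tilde d_k$ are the Hilbert polynomials of $X$ and $D$. Since $D$ is anti-canonical, Riemann-Roch on $X$ gives $2a_1=\tilde a_0=D\cdot L^{n-1}/(n-1)!$. Hence
\begin{equation}\label{fut}
\Fut(\X,\D,\L,\beta)=\tilde b_0-2b_1+\beta\Big(\frac{\tilde a_0}{a_0}b_0-\tilde b_0\Big).
\end{equation}

Put $R_k=H^0(X,L^k)$, and let $I_k\subset R_k$ consist of the sections vanishing on $D$. Restriction of sections from $\X$ to $X\times\C^*$ is injective by flatness, so the weight decomposition takes the form
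$$H^0(\X,\L^k)=\bigoplus_{j\in\Z}t^{-j}F^jR_k\subset R_k[t,t^{-1}].$$
Here $F$ is a decreasing filtration with $F^iR_k\cdot F^jR_l\subset F^{i+j}R_{k+l}$. Let $k$ be large. By Serre vanishing, $H^0(\X_0,\L_0^k)$ is the quotient of $H^0(\X,\L^k)$ by $t$, so its part of weight $j$ is $F^jR_k/F^{j+1}R_k$. Also $H^0(\X,\L^k)$ surjects onto $H^0(\D,\L^k)$, so the same description holds for $\D_0$, with the filtration induced on $R_k/I_k$. Thus, whenever $F^0R_k=R_k$,
\begin{equation}\label{weights}
w_k=\sum_{j\geq1}\dim F^jR_k,\qquad w_k-\tilde w_k=\sum_{j\geq1}\dim(F^jR_k\cap I_k).
\end{equation}

\section{Proof of the main theorem}

Fix a section $s$ of $-K_X$ defining $D$. We begin with the example that rules out stability. Take $L=-K_X$, so that $s\in R_1$ and $\tilde a_0=2a_1=na_0$. Let $R=\bigoplus_kR_k$ and $y=t^{-1}s$, and set
$$\X=\Proj R[t,y],\qquad \L=\O(1),$$
where $R[t,y]\subset R[t,t^{-1}]$ is graded by $k$. This ring is finitely generated and has no $\C[t]$-torsion. The sheaf $\O(1)$ is invertible, because at each point either $y$ is nonzero or $R$ has nonvanishing elements of all large degrees. So we have a test configuration. Its central fiber is the cone $\Proj\,(R/sR)[y]$ over $D$, and for large $k$ its filtration is $F^jR_k=s^jR_{k-j}$ $(j\geq0)$. By (\ref{weights}), $\tilde w_k=0$ and
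$$w_k=\sum_{i=0}^{k-1}\dim R_i=\frac{a_0}{n+1}k^{n+1}+\Big(\frac{a_1}{n}-\frac{a_0}{2}\Big)k^n+O(k^{n-1}).$$
Thus $\tilde b_0=b_1=0$, and (\ref{fut}) becomes
$$\Fut(\X,\D,\L,\beta)=\frac{na_0}{n+1}\,\beta.$$
This is nonzero at $\beta=1$, so the configuration is nontrivial. (Its central fiber is reduced, so $\X$ is normal and is admissible in the sense of \cite{LX} too.) Therefore $(X,D)$ is K-unstable for $\beta<0$ and is not K-stable for $\beta=0$.\\

Now let $(\X,\D,\L)$ be any test configuration. By (\ref{fut}) it remains to show that $\tilde b_0-2b_1\geq0$. Replacing $L$ and $\L$ by their $r$-th powers multiplies this number by $r^n$. Twisting the action on $\L$ by a character changes it by a multiple of $\tilde a_0-2a_1=0$. We may therefore assume that $L$ is very ample, that $H^0(\X,\L)$ generates $\bigoplus_kH^0(\X,\L^k)$ over $\C[t]$, and that $F^1R_1=R_1$.

Choose a basis $e_i$ of $R_1$ adapted to $F$, with weights $\lambda_i\geq1$. Then $F^jR_k$ is spanned by the products $e_{i_1}\cdots e_{i_k}$ with $\lambda_{i_1}+\cdots+\lambda_{i_k}\geq j$. In particular $F^kR_k=R_k$, so $b_0\geq a_0>0$. Define
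$$S_k=\bigoplus_{j\geq0}t^{-j}F^jR_k,\qquad J_k=\bigoplus_{j\geq1}t^{-j}(F^{j+1}R_k\cap I_k).$$
Then $S=\bigoplus S_k$ is a graded domain, generated in degree one by the elements $t^{-j}e_i$ with $0\leq j\leq\lambda_i$, and $J=\bigoplus J_k$ is an ideal in it. By (\ref{weights}), for large $k$,
$$\dim S_k=w_k+d_k,\qquad \dim J_k=(w_k-\tilde w_k)-(d_k-\tilde d_k),$$
and hence
\begin{equation}\label{count}
\dim S_k+\dim J_k=2b_0k^{n+1}-(\tilde b_0-2b_1)k^n+O(k^{n-1}).
\end{equation}

Since $\dim S_k$ grows like $k^{n+1}$, Noether normalization gives algebraically independent $x_0,\dots,x_{n+1}\in S_1$ such that $S$ is a finite module over $P=\C[x_0,\dots,x_{n+1}]$. For a finitely generated graded $P$-module $M$ put $M^*=\Hom_P(M,P)$. Its degree $k$ part $M_k^*$ consists of the maps raising degrees by $k$. We need two lemmas, which are proved below.

\begin{lem}\label{dual}
Let $M$ be a finitely generated torsion free graded $P$-module, with $\dim M_k=\alpha k^{n+1}+O(k^n)$. Then
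$$\dim M_k+\dim M^*_{k-n-2}\leq2\alpha k^{n+1}+O(k^{n-1}).$$
\end{lem}

\begin{lem}\label{trace}
For every $k$ there is an injective linear map $J_k\to S^*_{k-n-2}$.
\end{lem}

Applying these with $M=S$ and $\alpha=b_0$, we find
$$\dim S_k+\dim J_k\leq2b_0k^{n+1}+O(k^{n-1}).$$
Comparison with (\ref{count}) gives $\tilde b_0-2b_1\geq0$, and Theorem \ref{main} follows.

\begin{proof}[Proof of Lemma \ref{dual}]
Let $m$ be the rank of $M$, so that $\alpha=m/(n+1)!$. We claim that there are integers $c_1,\dots,c_m$ such that, for all $k$,
$$\dim M_k\leq\sum_i\dim P_{k-c_i},\qquad\dim M^*_k\leq\sum_i\dim P_{k+c_i}.$$
If $m=0$ then $M=0$. Otherwise choose a nonzero homogeneous $\varphi\in M^*$. After dividing by their greatest common divisor, we may assume that the values of $\varphi$ have no common factor. Let $-c_m$ be the degree of $\varphi$, and let $M'$ be its kernel, which has rank $m-1$. Any $\psi\in M^*$ vanishing on $M'$ equals $q\varphi$ for a rational function $q$. The denominator of $q$, in lowest terms, divides every value of $\varphi$, so $q\in P$. Thus we have exact sequences
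$$0\to M'_k\to M_k\xrightarrow{\ \varphi\ }P_{k-c_m},\qquad 0\to P_{k+c_m}\varphi\to M_k^*\to(M')^*_k,$$
and the claim follows by induction on $m$. It implies the lemma because, for fixed $c$ and large $k$,
\begin{align*}
(n+1)!\,(\dim P_{k-c}+\dim P_{k+c-n-2})&=\prod_{i=1}^{n+1}\big(k+(i-c)\big)+\prod_{i=1}^{n+1}\big(k-(i-c)\big)\\
&=2k^{n+1}+O(k^{n-1}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
View elements of $S_k$ as sections of $L^k$ on $X\times\C^*$. Fix Hermitian metrics on $L$ and $-K_X$ over $X$, and put $\rho=(\sum|x_i|^2)^{1/2}$. Each $g\in S_k$ satisfies a monic equation $g^l+p_1g^{l-1}+\cdots+p_l=0$ with $p_i\in P_{ik}$. As $|p_i|\leq C\rho^{ik}$, we get
\begin{equation}\label{bound}
|g|\leq C_g\,\rho^k\quad\text{on }X\times\C^*.
\end{equation}
The $e_i\in S_1$ are independent of $t$ and have no common zero on $X$, so $\rho$ has a positive lower bound. Hence
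$$\pi=[x_0:\cdots:x_{n+1}]:X\times\C^*\to\P^{n+1}$$
is a morphism with $\pi^*\O(1)=L$, and the Fubini-Study metric on $\O(1)$ pulls back to $|\cdot|/\rho$. It is dominant because the $x_i$ are algebraically independent. Both spaces have dimension $n+1$, so $\pi$ is a finite unramified covering over some dense Zariski open set $U$.

The inverse $\Omega=s^{-1}$ is a meromorphic $n$-form on $X$ with a simple pole along $D$. Put $\Theta=\Omega\wedge dt/t$. Let $f\in J_k$. Since $f$ vanishes on $D\times\C^*$, the product $f\Theta$ is a holomorphic $(n+1)$-form with values in $\pi^*\O(k)$. We check that it is square integrable. Set $h=|f|/\rho^k$ and $\tau=\max(|t|,|t|^{-1})$. Both $tf$ and $t^{-1}f$ lie in $S_k$, so (\ref{bound}) gives $h\leq C\tau^{-1}$. Moreover $f$ is a polynomial in $t^{-1}$, of degree at most $N$ say, whose coefficients are divisible by $s$. As $\rho$ is bounded below, this gives $h\leq C|s|\tau^N$. Together these yield $h^{N+2}\leq C|s|/\tau$. With $\epsilon=2/(N+2)$, and writing $|\Theta|^2$ for the measure defined by a top degree form $\Theta$, we obtain
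\begin{equation}\label{L2}
\int_{X\times\C^*}h^2|\Theta|^2\leq C\int_X|s|^\epsilon|\Omega|^2\cdot\int_{\C^*}\tau^{-\epsilon}\Big|\frac{dt}{t}\Big|^2<\infty.
\end{equation}
The integral over $X$ converges because $D$ is smooth: near $D=\{z_1=0\}$ its density is comparable to $|z_1|^{\epsilon-2}$.

Let $T(f)$ be the sum of $f\Theta$ over the sheets of $\pi$. It is a holomorphic $\O(k)$-valued $(n+1)$-form on $U$. By Cauchy-Schwarz its squared $L^2$ norm is at most $\deg\pi$ times the left side of (\ref{L2}). A locally square integrable holomorphic function extends across a proper analytic subset \cite[Chapter VIII, Lemma 7.3]{De}, so
$$T(f)\in H^0(\P^{n+1},K_{\P^{n+1}}\otimes\O(k))\cong P_{k-n-2}.$$
The resulting map $T:J\to P$ is $P$-linear, since elements of $P$ are pulled back from $\P^{n+1}$. As $J$ is an ideal, each $f\in J_k$ defines an element $g\mapsto T(fg)$ of $S^*_{k-n-2}$.

Finally suppose $f\neq0$, and pick $p\in\pi^{-1}(U)$ at which $f\Theta$ is nonzero. The sections $e_i$ and $t^{-1}e_i$ in $S_1$ separate the points of $X\times\C^*$. So a suitable product $g$ of elements of $S_1$ is nonzero at $p$ and vanishes at all other points of the fiber through $p$. Exactly one sheet contributes to $T(fg)$ at $\pi(p)$, and therefore $T(fg)\neq0$.
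\end{proof}

\begin{rmk}
Take $X=\P^1$ and $D=\{0,\infty\}$. Consider the toric test configuration given by a lattice polygon $Q$ lying between $[0,2]$ and the graph of a positive concave function with integer slopes. Then $\dim S_k$ counts the lattice points of $kQ$, and $\dim J_k$ counts the interior ones. By Pick's formula their sum is $2\,\mathrm{Area}(Q)k^2+2$, so the Futaki invariant at angle zero vanishes. In general, the two lemmas provide the one inequality in this reciprocity law that semistability requires.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Be} R. J. Berman. \emph{K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler-Einstein metrics}, Invent. Math. 203 (2016), 973--1025.
\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson. \emph{Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017), 743--841.
\bibitem{CS} T. C. Collins, G. Sz\'ekelyhidi. \emph{K-semistability for irregular Sasakian manifolds}, arXiv:1204.2230.
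\bibitem{De} J.-P. Demailly. \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{Do1} S. K. Donaldson. \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.
\bibitem{Do2} S. K. Donaldson. \emph{K\"ahler metrics with cone singularities along a divisor}, arXiv:1102.1196.
\bibitem{Gr} P. A. Griffiths. \emph{Variations on a theorem of Abel}, Invent. Math. 35 (1976), 321--390.
\bibitem{LX} C. Li, C. Xu. \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014), 197--232.
\bibitem{Od1} Y. Odaka. \emph{A generalization of the Ross-Thomas slope theory}, Osaka J. Math. 50 (2013), 171--185.
\bibitem{Od2} Y. Odaka. \emph{The Calabi conjecture and K-stability}, arXiv:1010.3597.
\bibitem{OS} Y. Odaka, S. Sun. \emph{Testing log K-stability by blowing up formalism}, arXiv:1112.1353.
\bibitem{RT} J. Ross, R. Thomas. \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006), 429--466.
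\bibitem{St} R. P. Stanley. \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.
\bibitem{Su} S. Sun. \emph{Note on K-stability of pairs}, arXiv:1108.4603.
\bibitem{Ti} G. Tian. \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997), 1--37.
\bibitem{TY} G. Tian, S.-T. Yau. \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. 3 (1990), 579--609.
\bibitem{Wa} X. Wang. \emph{Height and GIT weight}, Math. Res. Lett. 19 (2012), 909--926.
\bibitem{WN} D. Witt Nystr\"om. \emph{Test configurations and Okounkov bodies}, Compos. Math. 148 (2012), 1736--1756.
\end{thebibliography}

\end{document}
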